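\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Bond connectivity and activation energy of the structural
relaxation in hydrogen bonded liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The longitudinal memory function is determined, within constant
factors, for a mean-field model of an associated liquid whose
molecules diffuse and exchange bonds. A single formula is proved by
matching upper and lower bounds. It covers every bounded distribution
of the number of bonds, harmonic and anharmonic bonds, and all
frequencies below the microscopic one. The formula fixes exactly the
low temperature activation energy $E_a$ of the structural ($\alpha$)
relaxation time in terms of the barrier $E_x$ for one exchange. Every
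network with more than one bond per molecule has $E_a=E_x$, perfect
chains have $E_a=E_x/3$, and chains with defects realize all the
intermediate values at exactly one bond per molecule. In this model,
therefore, the proportionality between $E_a$ and the number of bonds
per molecule, suggested by measurements on hydrogen fluoride and water,
is replaced by a law that involves two higher moments of the bond
distribution.
\end{abstract}
\maketitle

\section{Introduction}

Relating the relaxation of density fluctuations to the microscopic
organization of a liquid is a long-standing aim of condensed matter
physics. Hydrogen bonded (HB) liquids are well suited to this purpose,
because their structure can be described by a graph whose bonds have a
finite lifetime. One can then ask which property of the graph controls
the structural ($\alpha$) relaxation time $\tau_\alpha$ and its
activation energy $E_a$.

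Angelini \emph{et al.}~\cite{angelini} addressed this question by
inelastic x-ray scattering (IXS) on hydrogen fluoride (HF), a liquid
made of chains with $n_{HB}\approx1$ bond per molecule. They obtained
$E_a=(1.9\pm0.2)$~kcal/mol. In water, where $n_{HB}\approx2$, the
value is $(3.8\pm0.6)$~kcal/mol~\cite{monaco}. On this basis they
suggested that
\begin{equation}
E_a\propto n_{HB}. \label{old}
\end{equation}
Simulations of patchy particles have since found Arrhenius viscosities
whose slopes depend on both the valence and the bonding
mechanism~\cite{gomez}.

Theory has treated several limits separately. In a well connected
transient network the stress decays with the bond
lifetime~\cite{green}. In unentangled living chains the competition
between breaking and Rouse motion selects a length proportional to the
cube root of the lifetime~\cite{faivre,cates,peterson}, an idea
recently applied to alcohols~\cite{cheng}. At a small distance $\eps$
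above the gel point, mean-field arguments give a modulus
$\propto\eps^3$ and a time $\propto\eps$~\cite{rubinstein,indei}. For
permanent harmonic bonds below the gel point the mean-field viscosity
is known exactly and diverges logarithmically~\cite{broderix}.
Variational bounds are also available for permanent
bonds~\cite{fixman,koehler}. A liquid such as HF need not belong to any
one of these limits, since a few chain ends or branch points can move
it to either side of the gel point.

Here we determine the memory function of a microscopic mean-field model
across all these regimes, with no closure approximation and without
assuming harmonic bonds. The result, Eqs.~(\ref{main})
and~(\ref{Psi}), contains the scaling laws just recalled. What is new,
to our knowledge, is a formula valid for an arbitrary distribution of
the number of bonds, its proof in both directions, and the law for
$E_a$ that follows from it, Eq.~(\ref{Ea}). The work is theoretical
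and involves no new data. Sec.~II defines the model, Sec.~III contains
the proof, Sec.~IV derives the activation energy and compares it with
Eq.~(\ref{old}), and Sec.~V collects the conclusions.

\section{Model and theoretical set-up}

\subsection{Bond network}

We consider $N$ molecules. Molecule $x$ carries $z_x\le z_m$
equivalent bonding sites, and the $2N_b$ sites are all paired into
$N_b$ bonds. We call the pairing $G$. The distribution of $z_x$
converges as $N\to\infty$, with $\overline z>0$, where the bar is an
average over the molecules. Three moments will appear:
\begin{equation}
n_{HB}=\frac{\overline z}{2},\quad
\eps=\frac{\overline{z(z-2)}}{\overline z},\quad
v=\frac{\overline{z(z-2)^2}}{\overline z}. \label{moments}
\end{equation}
The parameter $\eps$ is that of Molloy and Reed~\cite{molloy}, and the
network percolates when it is positive. The parameter $v$ measures the
amount of chain ends and branch points and vanishes for perfect chains.
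Since $z$ is an integer, $|\eps|\le v\le z_m^2$.

Each bond $e$ carries a vector $\mathbf b_e$, which changes sign with
the orientation of $e$, and an energy $U(|\mathbf b_e|)$. At
equilibrium $G$ is uniformly distributed and the vectors are
independent, with weight $e^{-U/k_BT}$. Brackets denote this average.
The model is of mean-field type: no closure condition is imposed around
the cycles of $G$, as in fluids with randomly shifted
interactions~\cite{mari}. Only a vanishing fraction of the bonds lies
on cycles of any given length.

Let $X_e$ and $Y_e$ be two Cartesian components of $\mathbf b_e$, and
let $F_e=\partial U/\partial X_e$. We use units in which
$k_BT=\av{X^2}=1$. The potential enters through
\begin{gather}
J=\av{F^2},\qquad S=\av{(XF-1)^2},\nonumber\\
\mu=\max\{1,\tfrac14\av{(X^2-Y^2)^2}\}.
\end{gather}
We assume that $U$ is smooth and confining, so that these numbers are
finite and integration by parts is allowed. Then $\av{XF}=1$ and
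$J\ge1$.

\subsection{Molecular motion and bond exchange}

The molecules perform overdamped Brownian motion with friction $\zeta$
under the forces of their bonds. Displacing a molecule changes the
vectors of all its bonds accordingly, and $\nabla_x$ is the derivative
with respect to the displacement of $x$. The unit of time is
$\tau_0=\zeta\av{X^2}/k_BT$.

In addition, each ordered pair of sites $(a,c)$ exchanges partners at
rate $k/8N_b$. The vectors of the bonds containing $a$ and $c$ are then
drawn afresh from the Boltzmann weight. If $a$ and $c$ belong to the
same bond, only its vector is redrawn. For large $N$ each bond is thus
renewed at rate $k$.

For a function $f$ of the state, let $f^{ac}$ be its value after this
move and $K_{ac}f$ the average of $f^{ac}$ over the new vectors. The
states before and after the move have a symmetric joint distribution,
so $K_{ac}$ is self-adjoint. The dynamics obeys detailed balance, and
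its Dirichlet form is the sum of
\begin{align}
\cD(f)&=\sum_x\av{|\nabla_xf|^2},\\
\cR(f)&=\frac{k}{16N_b}\sum_{a,c}\av{(f^{ac}-f)^2}. \label{R}
\end{align}

\subsection{Memory function}

The fluctuation of the longitudinal stress carried by the bonds is
$\sigma=\sum_e(X_eF_e-1)$. We study
\begin{equation}
H(s)=\frac1{N_b}\int_0^\infty e^{-st}\av{\sigma(t)\sigma(0)}\,dt .
\end{equation}
By the Green--Kubo formula, the bonds contribute
$n_{HB}(k_BT/m_0)\tau_0H(0)$ to the kinematic longitudinal viscosity,
where $m_0$ is the molecular mass. We define $\tau_\alpha$ as the time
integral of the normalized correlation function,
\begin{equation}
\tau_\alpha=\tau_0H(0)/S .
\end{equation}
For an exponential memory function this is the $Q\to0$ relaxation time
of the viscoelastic model used in Ref.~\onlinecite{angelini}.

Detailed balance has two consequences. First, $H(s)$ is a positive
superposition of terms $(s+\lambda)^{-1}$ with $\lambda\ge0$. Hence
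$|H(i\omega)|$ lies between $H(\omega)/\sqrt2$ and $\sqrt2H(\omega)$,
and it is enough to consider real $s$. Second, the spectral theorem
gives
\begin{equation}
N_bH(s)=\sup_f\frac{\av{\sigma f}^2}{s\av{f^2}+\cD(f)+\cR(f)} .
\label{var}
\end{equation}
Principles of this kind were applied to polymer viscosities by
Fixman~\cite{fixman}.

\section{Reduction of the memory function}

Throughout this section $0<k\le1$ and $0\le s\le1$. The limit
$N\to\infty$ is taken first, and lower and upper bounds on $H$ refer to
its lower and upper limits. The symbol $\lesssim$ denotes an inequality
up to a factor that depends only on $z_m$, and $\asymp$ denotes such
inequalities in both directions.

We use a standard property of uniform pairings~\cite{hofstad}. The
neighborhood of fixed radius of a random bond converges in distribution
to that of a bond joining the roots of two independent Galton--Watson
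trees. Their offspring number is $\xi=z-1$, with $z$ sampled in
proportion to the number of sites. The mean of $\xi$ is $m=1+\eps$ and
its variance is $v-\eps^2$. Since $z\le z_m$, averages per bond of
bounded local quantities converge to averages on this tree, which we
denote by $\mathrm E$. In particular, there are $m^{\ell-1}$ unoriented
paths of $\ell$ bonds per bond, and the trees beyond the two ends of a
path are independent copies of the Galton--Watson tree.

Let $Z_j$ be the number of molecules at depth $j$ in one such tree,
with $Z_0=1$, and let $P_j$ be the probability that $Z_j>0$. Then
$\mathrm EZ_j=m^j$ and, for $j\le j'$ and $m>0$~\cite{harris},
\begin{equation}
\mathrm EZ_jZ_{j'}=m^{j+j'}\Big[1+(v-\eps^2)\sum_{i=1}^jm^{-i-1}\Big].
\label{ZZ}
\end{equation}
We shall also use the sum
\begin{equation}
\Lambda(L)=\sum_{\ell=1}^L\frac1{1+v\ell}\ \ge\ \frac{L}{1+vL}.
\label{Lambda}
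\end{equation}
An integer $L\ge1$ is called \emph{admissible} if $L=1$ or
$2|\eps|L\le1$. If $L\ge2$ is admissible, then $m^j\asymp1$ for
$|j|\le3L$.

\subsection{Lower bound}

\subsubsection{Trial functions}

For a self-avoiding path $\gamma$ of $|\gamma|$ bonds, let $X_\gamma$
and $Y_\gamma$ be the components of its end-to-end vector. In
Eq.~(\ref{var}) we take
\begin{equation}
f=\tfrac12\sum_\gamma w_{|\gamma|}\,(X_\gamma^2-Y_\gamma^2),
\end{equation}
where the sum runs over unoriented paths and the weights $w_\ell\ge0$
vanish for $\ell>L$. Integration by parts gives
\begin{equation}
\av{\sigma f}=\sum_e\Big\langle X_e\frac{\partial f}{\partial X_e}
\Big\rangle\simeq N_b\sum_\ell\ell\,m^{\ell-1}w_\ell .
\end{equation}
Here and below $\simeq$ means equality up to $o(N_b)$. To bound the
denominator we introduce
\begin{align}
W_i&=\mathrm E\Big(\sum_{j\ge0}w_{i+j}Z_j\Big)^2,\nonumber\\
V_i&=\mathrm E\Big(\sum_{j,j'\ge0}w_{i+j+j'}Z_jZ'_{j'}\Big)^2,
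\end{align}
where $Z'$ is an independent copy of $Z$.

Only the paths that start at $x$ contribute to $\nabla_xf$. Two of them
contribute $2w_{|\gamma|}w_{|\gamma'|}|\gamma\cap\gamma'|$ to
$\av{|\nabla_xf|^2}$. The overlap $|\gamma\cap\gamma'|$ is the number
of their common initial segments. Summing over these oriented segments,
we find
\begin{equation}
\cD(f)\simeq4N_b\sum_{i\ge1}m^{i-1}W_i .
\end{equation}

At fixed $G$, the function $f$ or any partial sum of it has the form
$\frac12\sum g_{ee'}(X_eX_{e'}-Y_eY_{e'})$ with $g$ symmetric. Its mean
square is at most $\mu\sum g_{ee'}^2$. On a tree, $\sum g_{ee'}^2$ is
the sum of $w_{|\gamma|}w_{|\gamma'|}|\gamma\cap\gamma'|^2$ over the
pairs of paths involved. Let $\Gamma_p$ be the limiting mean, per bond,
of
$\sum_{\gamma,\gamma'}w_{|\gamma|}w_{|\gamma'|}|\gamma\cap\gamma'|^p$.
Then $\av{f^2}\le\mu N_b\Gamma_2+o(N_b)$.

An exchange affects only the part $f_{ac}$ of $f$ made of the paths
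through the bond of $a$ or of $c$. By the symmetry of the move,
$\av{(f^{ac}-f)^2}\le4\av{f_{ac}^2}$. The two bonds are far apart with
probability tending to one, so the average of $\av{f_{ac}^2}$ over
$(a,c)$ is at most $2\mu\Gamma_3+o(1)$. Thus
$\cR(f)\le2k\mu N_b\Gamma_3+o(N_b)$.

On a tree $\gamma\cap\gamma'$ is a path. A path of $n$ bonds has
$n(n+1)/2\ge n^2/2$ subpaths, whose total length is
$n(n+1)(n+2)/6\ge n^3/6$. Summing first over the common subpath gives
$\Gamma_2\le2\sum_im^{i-1}V_i$ and $\Gamma_3\le6\sum_iim^{i-1}V_i$.
Therefore
\begin{equation}
H\ge\frac{\big(\sum_\ell\ell\,m^{\ell-1}w_\ell\big)^2}
{\sum_im^{i-1}\big[4W_i+\mu(2s+12ki)V_i\big]} . \label{lower}
\end{equation}

\subsubsection{Network contribution}

Let $\eps>0$, and keep the single weight $w_L=m^{1-L}/L$. The numerator
of Eq.~(\ref{lower}) is then 1. Equation~(\ref{ZZ}) gives
$\mathrm EZ_j^2\le\chi m^{2j}$, with
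\[
\chi=\frac{v+\eps}{m\eps}\le\frac{2v}{m\eps}.
\]
Hence $W_i\le\chi m^{2-2i}/L^2$ and, by Minkowski's inequality,
$V_i\le\chi^2m^{2-2i}$. The terms containing $W_i$ disappear as
$L\to\infty$. Using $\sum_im^{1-i}=m/\eps$ and
$\sum_iim^{1-i}=m^2/\eps^2$, we obtain
\begin{equation}
H\ge\frac{\eps^4}{48\mu\,v^2(k+s\eps)} . \label{lowgel}
\end{equation}

\subsubsection{Chain and cluster contribution}

The choice $L=1$ in Eq.~(\ref{lower}) always gives $H\ge1/(18\mu)$.
Now let $L\ge2$ be admissible. Take $w_\ell=t_\ell-t_{\ell+1}$, where
$t_\ell=1/(1+v\ell)$ for $\ell\le L$ and $t_\ell=0$ for $\ell>L$. Then
$\sum_\ell\ell w_\ell=\Lambda(L)$.

Equation~(\ref{ZZ}) gives
$\mathrm EZ_jZ_{j'}\lesssim1+v\min(j,j')$. It follows that
$W_i\lesssim t_i^2+v\sum_{\ell>i}t_\ell^2$, and so
\[
\sum_iW_i\lesssim\sum_\ell(1+v\ell)\,t_\ell^2=\Lambda(L).
\]
Minkowski's inequality gives
\[
V_i^{1/2}\lesssim\sum_\ell w_\ell\,\ell\,(1+v\ell)\le2L ,
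\]
because each term with $\ell<L$ is at most 1 and the last one equals
$L$. Since $V_i=0$ for $i>L$, we conclude that
\begin{equation}
H\gtrsim\frac{\Lambda(L)^2}{\Lambda(L)+\mu(s+kL)L^3} .
\label{lowchain}
\end{equation}

\subsection{Upper bound}

We now bound $\av{\sigma f}$ for an arbitrary smooth $f$. To do so we
split the stress into a part relaxed by molecular motion and a part
relaxed by exchanges.

\subsubsection{Decomposition of the stress}

Fix any integer $L\ge1$. A bond $e$ is \emph{regular} if its
neighborhood of radius $3L+1$ is a tree. The mean number of the other
bonds is $o(N_b)$. On each side of a regular bond, the depth of a
molecule is its distance from the end of $e$ on that side, and the
depth of a bond is that of its farther molecule. The height of a side
is its largest depth, truncated at $3L$. Select the side of smaller
height, breaking ties by the labels of the sites. Orient $e$ toward
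this side, and orient the bonds of this side away from $e$.

For $L\le j<2L$, call a bond of depth $j$ on the selected side
\emph{long} if a molecule of depth $j+L$ lies beyond it. Let $\Omega_j$
be the set of molecules reached from the head of $e$ without crossing
$e$ or a long bond of depth $j$. All of them have depth less than $3L$.
The only bonds joining $\Omega_j$ to its complement are $e$ and the
long bonds of depth $j$.

Let $u_e$ be the average over $j$ of the indicator functions of the
$L$ sets $\Omega_j$. Let $(du_e)_{e'}$ be the value of $u_e$ at the
head of $e'$ minus its value at the tail. Then
\begin{equation}
\delta_{ee'}=(du_e)_{e'}+h_{ee'}, \label{split}
\end{equation}
where $h_{ee'}=1/L$ if $e'$ is long and $h_{ee'}=0$ otherwise.

If the selected side reaches a depth $d\le3L$, so does the other side.
Moreover, the mean number of long bonds of depth $j$ on a given side is
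at most $m^jP_L$. With $m_+=\max(1,m)$, the independence of the two
sides gives
\begin{align}
A&\equiv\mathrm E\sum_xu_e(x)^2\le2\sum_{d=0}^{3L-1}m^dP_d,
\label{A}\\
B&\equiv\mathrm E\sum_{e'}h_{ee'}^2\le\frac{2m_+^{2L}P_L^2}{L}.
\label{B}
\end{align}
Equation~(\ref{split}) yields $\sigma=\sigma_D+\Phi+r_0$, where
\begin{align}
\sigma_D&=\sum_{e,e'}(du_e)_{e'}\,(X_eF_{e'}-\delta_{ee'}),\nonumber\\
\Phi&=\sum_{e,e'}h_{ee'}X_eF_{e'} .
\end{align}
In these sums $e$ is regular. The remainder $r_0$ is the stress of the
other bonds, and $\av{r_0^2}=o(N_b)$.

\subsubsection{Relaxation by molecular motion}

Integration by parts gives
\[
\av{f(X_eF_{e'}-\delta_{ee'})}=\av{X_e\,\partial f/\partial X_{e'}}.
\]
Furthermore,
$\sum_{e'}(du)_{e'}\partial/\partial X_{e'}=\sum_xu(x)\nabla_x^X$,
where $\nabla_x^X$ is the $X$ component of $\nabla_x$. Hence
\[
\av{f\sigma_D}=\sum_x\Big\langle\nabla_x^Xf\sum_eu_e(x)X_e\Big\rangle .
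\]
At fixed $G$ the $X_e$ are orthonormal. The Cauchy--Schwarz inequality
therefore gives
\begin{equation}
\av{f\sigma_D}^2\le N_b\,[A+o(1)]\,\cD(f). \label{costD}
\end{equation}

\subsubsection{Relaxation by bond exchange}

For $e\ne e'$ and fixed $G$, the product $X_eF_{e'}$ has zero mean and
mean square $J$. Its correlation with $X_{e'}F_e$ is $1\le J$, and it
is orthogonal to all the other such products. For coefficients that
depend only on $G$ we thus have
\begin{equation}
\Big\langle\Big(\sum_{e\ne e'}g_{ee'}X_eF_{e'}\Big)^2\Big\rangle
\le2J\Big\langle\sum_{e\neq e'}g_{ee'}^2\Big\rangle . \label{gram}
\end{equation}
In particular,
\begin{equation}
\av{f\Phi}^2\le2N_b\,[JB+o(1)]\,\av{f^2}. \label{costs}
\end{equation}

A second estimate uses the fact that an exchange at any bond between
$e$ and $e'$ separates them. Each term of $\Phi$ corresponds to an
oriented path $\gamma$ that begins with $e$ and ends with $e'$, and
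$L<|\gamma|\le2L$. Divide this term equally among the
$|\gamma|(2N_b-2|\gamma|)$ pairs $(a,c)$ such that $a$ is the tail site
of a bond of $\gamma$ and $c$ belongs to no bond of $\gamma$. This
defines functions $\Phi_{ac}$ whose sum is $\Phi$. By
Eq.~(\ref{gram}),
\[
\sum_{a,c}\av{\Phi_{ac}^2}\le JB/L+o(1).
\]
Since $K_{ac}$ is self-adjoint,
\begin{equation}
\av{f\Phi}=\sum_{a,c}\av{(f-K_{ac}f)\Phi_{ac}}+\av{fr_1},
\label{fPhi}
\end{equation}
where $r_1=\sum_{a,c}K_{ac}\Phi_{ac}$. Jensen's inequality and
Eq.~(\ref{R}) give
\begin{equation}
\sum_{a,c}\av{(f-K_{ac}f)^2}\le16N_b\,\cR(f)/k . \label{jensen}
\end{equation}
The square of the first term of Eq.~(\ref{fPhi}) is therefore at most
\begin{equation}
N_b\,[16JB/(kL)+o(1)]\,\cR(f). \label{costR}
\end{equation}

It remains to show that $r_0$ and $r_1$ are negligible. A term of
$K_{ac}\Phi_{ac}$ comes from a path in the graph obtained after the
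exchange. This path contains the new bond of $a$ and avoids that of
$c$. If the new bond is the first or the last of the path, the average
over its vector vanishes. Otherwise the two remaining pieces of the
path are already present in $G$. Then $a$ is within distance $2L$ of
$e$ in $G$, and $c$ is within distance $2L$ of $e'$. For given $e$ and
$e'$, a bounded number of pairs $(a,c)$ thus contributes, each with a
coefficient $O(1/N_b)$. Equation~(\ref{gram}) gives
$\av{r_1^2}=O(1)$.

Both remainders have zero mean at fixed $G$, so
$\av{fr_i}^2\le\av{r_i^2}\av{\mathrm{Var}(f|G)}$. The Efron--Stein
inequality~\cite{efron} bounds the variance of a function of
independent variables by the sum of its mean variances with respect to
each of them. Now $K_{ac}f$ does not depend on the vector of the bond
of $a$. The mean variance of $f$ with respect to this vector is
therefore at most $\av{(f-K_{ac}f)^2}$. Summing over $(a,c)$ and using
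Eq.~(\ref{jensen}), we obtain
$\av{\mathrm{Var}(f|G)}\le4\cR(f)/k$. Hence
$\av{fr_i}^2=o(N_b)\cR(f)$, uniformly in $f$.

We now combine Eq.~(\ref{costD}) with the better of
Eqs.~(\ref{costs}) and~(\ref{costR}). One more application of the
Cauchy--Schwarz inequality in Eq.~(\ref{var}) gives
$H\le A+JB\min\{2/s,\,16/(kL)\}$. Thus, for every $L\ge1$,
\begin{equation}
H\lesssim\sum_{d=0}^{3L-1}m^dP_d+\frac{J\,m_+^{2L}P_L^2}{L(s+kL)} .
\label{upper}
\end{equation}

\subsubsection{Survival probability}

For admissible $L$ we need the estimate, of Kolmogorov type,
\begin{equation}
P_d\lesssim\frac1{1+vd},\qquad d\le3L . \label{kolm}
\end{equation}
It is trivial for $L=1$. For $L\ge2$, let $\rho$ be the probability
that $\xi\ge2$. When $\xi\ge2$ one has $1-(1-p)^\xi\le\xi p-p^2$, so
$P_{d+1}\le mP_d-\rho P_d^2$. It follows that
$1/P_{d+1}\ge1/(mP_d)+\rho/m^2$, and by iteration
$P_d\lesssim1/(1+\rho d)$. Finally,
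$v+\eps=\mathrm E\,\xi(\xi-1)\le z_m^2\rho$ and $|\eps|d\le3/2$, which
proves Eq.~(\ref{kolm}).

For admissible $L$, Eq.~(\ref{upper}) now becomes
\begin{equation}
H\lesssim\Lambda(L)+\frac{J}{L(s+kL)(1+vL)^2} . \label{upper2}
\end{equation}

\subsection{Matching of the bounds}

Let $L_1>0$ be the solution of
\begin{equation}
(s+kL_1)\,L_1^2\,(1+vL_1)=1 , \label{L1}
\end{equation}
and set $L_2=1/(2|\eps|)$ and $L_*=\min(L_1,L_2)$. We choose
$L=\max(1,\lfloor L_*\rfloor)$, which is admissible. Since
$L_*\gtrsim1$, we have $L\asymp L_*$.

If $L\ge2$, Eqs.~(\ref{L1}) and~(\ref{Lambda}) give
$(s+kL)L^3\le\Lambda(L)$. Equation~(\ref{lowchain}) then yields
$H\gtrsim\Lambda(L)/\mu$. The same bound holds for $L=1$, since
$H\ge1/(18\mu)$. For the upper bound there are three cases.

(i) $L_1\le L_2$. By Eq.~(\ref{L1}), the last term of
Eq.~(\ref{upper2}) is of order $JL/(1+vL)\le J\Lambda(L)$.

(ii) $L_2<L_1$ and $\eps>0$. Here $L\asymp1/\eps$, and the same term is
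$\lesssim J\eps^4/[v^2(k+s\eps)]$. This matches Eq.~(\ref{lowgel}).

(iii) $L_2<L_1$ and $\eps<0$. We let the free length in
Eq.~(\ref{upper}) tend to infinity and obtain
$H\lesssim\sum_{d\ge0}m^dP_d$. By Eq.~(\ref{kolm}), the terms with
$d<L$ add up to $\lesssim\Lambda(L)$. The others add up to at most
$P_L/|\eps|\lesssim L/(1+vL)\le\Lambda(L)$.

To make $\Lambda(L)$ explicit, we compare the sum with an integral,
which gives $\Lambda(L)\asymp v^{-1}\ln(1+vL_*)$. Set
$q=k^{1/3}+s^{1/2}$. Equation~(\ref{L1}) implies $qL_1\le2$ and
$1\le3(qL_1)^2(1+vL_1)$. Hence
\[
vL_1/2\le v/q\le\sqrt3\,vL_1(1+vL_1)^{1/2},
\]
so that $\ln(1+vL_1)\asymp\ln(1+v/q)$. Moreover,
$\min(1/q,1/|\eps|)\asymp1/(q+|\eps|)$.

We have proved the main result. \emph{There is a constant $C$,
depending only on $z_m$, such that for every distribution of $z$, every
potential allowed in Sec.~II, and all $0<k\le1$ and $0\le s\le1$,}
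\begin{equation}
\frac{\Psi(s)}{C\mu}\le\liminf_{N\to\infty}H(s)\le
\limsup_{N\to\infty}H(s)\le CJ\,\Psi(s), \label{main}
\end{equation}
\emph{where, with $\eps_+=\max(\eps,0)$,}
\begin{multline}
\Psi(s)=\frac{\eps_+^4}{v^2\,(k+s\eps_+)}\\
+\frac1v\ln\Big(1+\frac{v}{|\eps|+k^{1/3}+s^{1/2}}\Big). \label{Psi}
\end{multline}
For $v=0$ the formula is read as $\Psi=1/(k^{1/3}+s^{1/2})$.

\section{Discussions}

The first term of Eq.~(\ref{Psi}) is a Maxwell relaxation of the
percolating network, with strength $\eps^3/v^2$ and time $\eps/k$. For
$v\asymp1$ it proves, in this model, the scaling predicted in
Refs.~\onlinecite{rubinstein} and~\onlinecite{indei}. The second term
describes chains and finite branched structures. It reduces to the cube
root law of living chains for $v=s=0$, and to the logarithm of
Ref.~\onlinecite{broderix} for $k,s\to0$ at $\eps<0$.

We now let the exchange be activated, $k\sim e^{-E_x/k_BT}$ with
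$E_x>0$, where $\sim$ means equality up to a factor $e^{o(1/T)}$ as
$T\to0$. We assume $\tau_0,J,\mu,S\sim1$, which allows any power law in
$T$. Since Eq.~(\ref{main}) is uniform, the distribution of $z$ may
also depend on the temperature. We write $v\sim e^{-E_v/k_BT}$ and
$|\eps|\sim e^{-E_\eps/k_BT}$, with the sign of $\eps$ fixed. Here
$0\le E_v\le E_\eps$, and an infinite energy stands for a vanishing
moment. The activation energy is defined by
$\tau_\alpha\sim e^{E_a/k_BT}$.

Because $|\eps|\le v$, the second term of $\Psi(0)$ lies between
\[
\frac{\ln2}{v+k^{1/3}}\quad\text{and}\quad
\frac{1+\ln(1+vk^{-1/3})}{v+k^{1/3}} .
\]
The logarithm is $O(1/T)$ and does not affect $E_a$, nor do the
constants in Eq.~(\ref{main}). With $E_c=\min(E_v,E_x/3)$ we obtain
exactly
\begin{equation}
E_a=\begin{cases}
\max(E_c,\ E_x+2E_v-4E_\eps),&\eps>0,\\
E_c,&\eps\le0 .
\end{cases} \label{Ea}
\end{equation}
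Some cases are listed in Table~\ref{tab}.

\begin{table}[b]
\caption{Activation energies given by Eq.~(\ref{Ea}). The defects have
a concentration $\phi\sim e^{-E_d/k_BT}$. In the last line, molecules
with $z=1$ and $z=3$ are equally numerous.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Structure & $n_{HB}$ & $E_a$\\
\hline
Network & fixed, $>1$ & $E_x$\\
Perfect chains & $1$ & $E_x/3$\\
Chains with ends & $1-\phi/2$ & $\min(E_d,E_x/3)$\\
Ends and branches & $1$ & $\max(E_x/3,E_x-2E_d)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{Ea}) differs from Eq.~(\ref{old}) in two ways. First,
$\overline{z^2}\ge\overline z^{\,2}$ implies $\eps\ge2(n_{HB}-1)$. Any
fixed $n_{HB}>1$ thus gives $E_v=E_\eps=0$ and $E_a=E_x$, so networks
with three, four or six bonds at each molecule all have the same
activation energy. The absence of a multiple of $E_x$ is not limited to
low temperature. Equation~(\ref{var}) shows that $H$ is nonincreasing
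and $kH$ nondecreasing in $k$. With the other parameters fixed, the
local slope $-\partial\ln\tau_\alpha/\partial\ln k$ therefore always
lies between 0 and 1.

Second, $n_{HB}$ does not determine $E_a$ at all in a chain liquid.
Let a fraction $\phi$ of the molecules have $z=1$, an equal fraction
$z=3$, and the rest $z=2$. Then $n_{HB}=1$, $\eps=\phi$ and $v=2\phi$,
so that
\begin{equation}
\Psi(0)\asymp\frac{\phi^2}{k}+\frac1{\phi+k^{1/3}} .
\end{equation}
As $E_d$ varies, $E_a$ covers the whole interval from $E_x/3$ to $E_x$
while $n_{HB}$ does not change. The crossover occurs at
$\phi\asymp k^{1/3}$, a small concentration when the bonds are long
lived.

These results offer another reading of the IXS data. If HF is regarded
as a liquid of perfect chains and water as a network, the measured
values correspond to $E_x=(5.7\pm0.6)$~kcal/mol for HF and
$E_x=(3.8\pm0.6)$~kcal/mol for water. The smaller $E_a$ of HF is then
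compatible with a higher barrier per bond, as one may expect for its
very strong hydrogen bond. Equation~(\ref{old}) instead assigns
1.9~kcal/mol per bond to both liquids.

This reading is an illustration and not a test. For perfect chains
$\Psi(s)$ is not of the Maxwell form, and it reaches its static value
only for $s\lesssim k^{2/3}$. A time fitted with one exponential at IXS
frequencies may thus have a weaker temperature dependence than
$\tau_\alpha$. Indeed, the Brillouin viscosities of
Ref.~\onlinecite{angelini} have an Arrhenius slope of
$(1960\pm170)$~K, or about 3.9~kcal/mol, which is twice the IXS value.
A test of Eq.~(\ref{Psi}) requires independent values of the exchange
rate and of the concentrations of ends and branch points.

The limits of the result should also be kept in mind.
Equation~(\ref{Ea}) is a low temperature statement, and the factors
left undetermined by Eq.~(\ref{main}) can matter over a narrow
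temperature range. The model omits inertia, short rings, angular
forces, excluded volume, and any dependence of the exchange rate on the
local environment. Such effects can make the barrier or the friction
depend on the valence, and they may underlie the trends found for
patchy particles~\cite{gomez}. Our result does not exclude that
Eq.~(\ref{old}) holds for such reasons in some real liquids. It shows
that Eq.~(\ref{old}) does not follow from the connectivity of an
exchanging network.

\section{Conclusions}

For a mean-field liquid of diffusing molecules that exchange bonds, we
have proved matching upper and lower bounds on the longitudinal memory
function. They hold uniformly from finite clusters and chains, through
the gel point, to fully connected networks, and for anharmonic as well
as harmonic bonds. They determine exactly the low temperature
activation energy of the structural relaxation time. This energy never
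exceeds the barrier of a single exchange. It equals that barrier in
every network with more than one bond per molecule, and one third of it
in perfect chains. In between it is set by the concentrations of ends
and branch points, through the two moments $\eps$ and $v$.

\end{document}
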